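\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title[Boundary uniqueness in higher dimensions]
{Boundary uniqueness in higher dimensions and spectral subspaces beyond quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast a harmonic function in a half space of $\R^{d+1}$ may grow if it is to be controlled by its limits in prescribed approach domains. For $d\ge2$ the answer differs from the planar one. For the cusps $|x|\le y^\gamma$ the critical power is an explicit step function of $\gamma$, infinite exactly when $\gamma\le2$, and Wolf's theorem fails for narrow cones. For tangential domains we find the critical growth with the sharp constant. As an application, the resolvent description of spectral subspaces, known for groups of at most quadratic growth, is extended to all polynomially bounded groups with any number of parameters, and to one-parameter groups up to the sharp rate $\exp o(\sqrt{|t|})$. This answers a question of Borichev and Tomilov.
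\end{abstract}

\maketitle

\section{Introduction}

A bounded harmonic function is determined by its limits along the normals to the boundary. An unbounded one need not be: the function $xy/(x^2+y^2)^2$ tends to zero along every vertical line in the upper half plane. Uniqueness therefore depends on a balance between the growth of the function and the width of the domains in which the limits are taken.

Let $B$ be the open unit ball of $\R^d$ and $Q=B\times(0,1)$. We write $X=(x,y)$ for points of $\R^{d+1}$, identify $x$ with $(x,0)$, and put
$$
M_y(u)=\sup_{x\in B}|u(x,y)|.
$$
Following \cite{BT}, an approach function is a continuous non-decreasing function $h$ on $[0,1]$ with $h(0)=0$. It defines the domains
$$
\Omega^h(x)=\{(x',y):|x'-x|\le h(y),\ 0<y<1\}.
$$

Two known results form the background. The first concerns the unit disc; there $y$ is the distance to the circle, and the approach domains are transplanted by M\"obius maps.

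\begin{theorem}\label{plane}
A function $u$ harmonic in the disc, with limit zero in the approach domain at every boundary point, vanishes in each of the following cases.

{\rm(a) (V.~L.~Shapiro \cite{Sh63})} $h=0$ and $M_y(u)=o(y^{-2})$.

{\rm(b) (A.~Borichev, Yu.~Tomilov \cite{BT})} $h(t)=ct^3$ and $\log^+M_y(u)=o(y^{-1})$.

{\rm(c) (F.~Wolf \cite{Wo})} $h(t)=ct$ and $\log^+M_y(u)=o(y^{-\pi/(2\arctan(1/c))})$.

{\rm(d) (\cite{BT})} $h(t)=t^\gamma$, $0<\gamma<1$, and $\log^+\log^+M_y(u)=o(y^{\gamma-1})$.
\end{theorem}

Here $o$ cannot be replaced by $O$, and for $h(t)=o(t^3)$ nothing better than (a) is true \cite[Proposition 1.4]{BT}. So in the plane the admissible growth jumps from quadratic to exponential at $h(t)=t^3$. For subharmonic versions see \cite{Da,BC,BCT}.

The second result extends Levinson's $\log$-$\log$ theorem to higher dimensions.

\begin{theorem}[E.~M.~Dyn'kin \cite{Dy}, A.~Logunov \cite{Lo}]
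If $M$ is decreasing and $\int_0^1\log^+\log^+M<\infty$, then the functions harmonic in $B\times(-1,1)$ and bounded by $M(|y|)$ form a normal family.
\end{theorem}

Borichev and Tomilov asked how, in general, the admissible growth depends on the approach domain. We know of no counterpart of Theorem~\ref{plane} (b)--(d) for $d\ge2$. The planar proofs use conformal maps and treat the complementary intervals of the singular set one at a time, and neither device is available in higher dimensions.

We consider the problem in the stronger form of a local maximum principle. Given $K\ge0$, we ask when
\begin{equation}\label{hyp}
\limsup_{X\in\Omega^h(x),\,X\to x}|u(X)|\le K,\qquad x\in B,
\end{equation}
implies
\begin{equation}\label{con}
\limsup_{X\in Q,\,X\to x}|u(X)|\le K,\qquad x\in B.
\end{equation}
The case $K=0$ is the uniqueness problem. Set
$$
m(\gamma)=\begin{cases}
2,&\gamma\ge3,\\
2+\Bigl\lceil\dfrac2{\gamma-2}\Bigr\rceil,&2<\gamma<3,\\
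\infty,&0<\gamma\le2,
\end{cases}
\qquad\qquad I_h(y)=\int_y^1\frac{dh(t)}t.
$$
All growth conditions below refer to $y\to0+$.

\begin{theorem}\label{main}
Let $d\ge1$, and let $u$ be a real harmonic function in $Q$ satisfying \eqref{hyp}. Then \eqref{con} holds in each of the following cases.

{\rm(a)} $h(t)=t^\gamma$ and
$$
M_y(u)=O(y^{-m})\quad\text{for some } m<m(\gamma).
$$
If $m<2$, one may take $h=0$.

{\rm(b)} $h(t)=ct$, $c>0$, and $\log^+M_y(u)=O(y^{-p})$, where $p>0$ is a number depending only on $c$ and $d$.

{\rm(c)} $h$ is concave, $0<\kappa<\pi/2$, $c_0(\kappa)<h'(0+)\le\infty$, and
$$
\log^+\log^+M_y(u)\le\kappa I_h(y)+O(1).
$$
Here $c_0(\kappa)<\infty$ depends only on $\kappa$.
\end{theorem}

The exponent $m(\gamma)$ and the constant $\pi/2$ are sharp, and in (b) one cannot in general take Wolf's exponent.

\begin{proposition}\label{ex}
Let $d\ge2$. In each of the following cases there is a function $u$ harmonic in $Q$, of the indicated growth, which satisfies \eqref{hyp} and is unbounded near a point of $B$.

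{\rm(a)} $h(t)=t^\gamma$, $\gamma>2$, $K=1$, and $M_y(u)=O(y^{-m(\gamma)})$. One may take $K=0$ unless $\gamma=2+2/k$ for an integer $k\ge2$.

{\rm(b)} $h(t)=ct$ with $c>0$ sufficiently small, $K=0$, and $\log^+M_y(u)=O(y^{-p})$ for some $p<1$.

{\rm(c)} $h$ is concave, $h'(0+)=\infty$, $\kappa>\pi/2$, $K=0$, and $\log^+\log^+M_y(u)\le\kappa I_h(y)+O(1)$.
\end{proposition}

Thus for $d\ge2$ the single planar jump is replaced by an infinite staircase. As $\gamma$ decreases, the critical power takes the values $2,5,6,7,\dots$, and arbitrary polynomial growth becomes admissible only at $h(t)=t^2$.

For cones, let $p_d(c)$ be the supremum of the exponents $p$ admissible in Theorem~\ref{main} (b). The planar examples give $p_d(c)\le\pi/(2\arctan(1/c))$, so Theorem~\ref{main} (c) yields $p_d(c)\sim\pi c/2$ as $c\to\infty$, uniformly in $d$. For small $c$ and $d\ge2$ we have $0<p_d(c)<1$, whereas Wolf's exponent always exceeds $1$.

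We do not determine the exact value of $p_d(c)$, the critical superpolynomial growth for $1<\gamma\le2$, or the critical power for $K=0$ at the points $\gamma=2+2/k$.

We now turn to operator groups. Let $(T(t))_{t\in\R^d}$ be a strongly continuous group of subexponential growth on a Banach space $\X$, and let
$$
D(\alpha,\beta)=\int_{\R^d}e^{-\alpha|t|-i\beta\cdot t}\,T(t)\,dt,\qquad \alpha>0,\ \beta\in\R^d.
$$
If $d=1$ and $A$ is the generator, this is the jump of the resolvent:
$$
D(\alpha,\beta)=R(\alpha+i\beta,A)-R(-\alpha+i\beta,A).
$$
In this case the spectral subspace $\X(F)$ of a closed set $F$ consists of the vectors $\xi$ for which $R(\lambda,A)\xi$ extends analytically to $\mathbb C\setminus iF$. For polynomially bounded groups and any $d$ we put
$$
E(f)=\int_{\R^d}\hat f(t)T(t)\,dt,\qquad \hat f(t)=(2\pi)^{-d}\int_{\R^d}e^{-is\cdot t}f(s)\,ds,
$$
and $\X(F)$ consists of the vectors annihilated by $E(f)$ for all $f\in C_c^\infty(\R^d\setminus F)$. The two definitions agree when both apply.

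Borichev and Tomilov \cite[Theorem 1.5]{BT} proved that
\begin{equation}\label{spec}
\X(F)=\bigl\{\xi\in\X:\lim_{\alpha\to0+}D(\alpha,\beta)\xi=0\text{ for all }\beta\notin F\bigr\}
\end{equation}
when $d=1$ and $\|T(t)\|=O(|t|^a)$ with $a\le2$. They asked whether this restriction on $a$ is optimal \cite[Remark 5.2]{BT}; it comes from the exponent $3$ in Theorem~\ref{plane} (b), which cannot be increased. We show that no restriction on $a$ or $d$ is needed, and for $d=1$ we find the true threshold.

\begin{theorem}\label{groups}
{\rm(a)} Formula \eqref{spec} holds for every polynomially bounded strongly continuous group $(T(t))_{t\in\R^d}$ and every closed $F\subset\R^d$. The limit may be taken in norm or weakly.

{\rm(b)} For $d=1$ the same is true whenever
$$
\log^+\|T(t)\|=o(\sqrt{|t|}),\qquad |t|\to\infty.
$$
If, in addition, $\X$ is reflexive and $A$ has no eigenvalues, then the limit condition in \eqref{spec} may be replaced by $\sup_{\alpha>0}\|D(\alpha,\beta)\xi\|<\infty$.

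{\rm(c)} For every $\eps>0$ there is a one-parameter group on a Hilbert space with $\|T(t)\|\le\exp(\eps\sqrt{|t|})$ for which \eqref{spec} fails.
\end{theorem}

Section 2 contains the proof of Theorem~\ref{main}, and Section 3 the examples. In Section 4 we deduce a uniqueness theorem for distributions, which is used in Section 5 to prove Theorem~\ref{groups}.

\section{The proof of Theorem~\ref{main}}

We use two standard inequalities. By Taylor's formula, a function $\phi$ smooth on a ball $B(x,r)$ satisfies
\begin{equation}\label{interp}
r^i|\nabla^i\phi(x)|\le C_N\bigl(\sup|\phi|+r^N\sup|\nabla^N\phi|\bigr),\qquad i<N.
\end{equation}
Next, let $V$ be harmonic in a ball, $|V|\le1$, let $X,X'$ be points of the ball at distances $t,t'$ from its boundary, and let $0<\eta\le1/2$. Then
\begin{equation}\label{three}
|V(X')|\le C\sup_{B(X,\eta t)}|V|^\theta,\qquad
\theta=\frac{c_d}{\log(1/\eta)}\cdot\frac{tt'}{tt'+|X-X'|^2},
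\end{equation}
where $c_d>0$ depends only on $d$, and $C$ is independent of $V$ and locally bounded in $X'$. If $X$ is the centre, this is the three spheres inequality, which follows from the logarithmic convexity of the $L^2$ means. The general case follows by a Kelvin transform.

As in \cite{Wo,BT}, we begin by isolating the singular set. Let $S$ be the relatively closed set of points of $B$ near which $u$ is unbounded. By Fatou's theorem, $u$ has normal limits $f$ almost everywhere on $B\setminus S$, and $|f|\le K$. Extend $f$ by zero to $\R^d$, and let $P_y$ be the Poisson kernel. The function $u-P_y*f$ is locally bounded near $B\setminus S$ and has normal limit zero almost everywhere there, so it extends harmonically across $B\setminus S$ by odd reflection. If $S=\emptyset$, this gives \eqref{con}. Replacing $u$ by $u-P_y*f$, we arrive at the following problem.

\medskip
{\bf Reduced problem.} Let $S\ne\emptyset$, and let $u$ be odd in $y$ and harmonic in $(B\times(-1,1))\setminus S$. Suppose that $u$ satisfies the growth condition and is bounded near $s$ in $\Omega^h(s)$ for each $s\in S$. Show that $u$ is bounded near some point of $S$.

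\subsection*{The case (a)}
We use a blow-up argument, based on a Liouville theorem.

Let $v$ be harmonic for $y>0$ and $O(y^{-m})$ near the boundary, where $m>0$. Write $v_y=v(\cdot,y)$, and let $\Delta$ be the Laplacian in $x$. For an integer $l>m/2$, Taylor's formula gives
\begin{equation}\label{taylor}
v_\eta=\sum_{i<2l}\frac{(-\eps)^i}{i!}\,\partial_y^iv_{\eps+\eta}
+\frac{(-\Delta)^l}{(2l-1)!}\int_0^\eps t^{2l-1}v_{t+\eta}\,dt.
\end{equation}
Hence $v_\eta$ tends, as $\eta\to0$, to a distribution $\tau$, given by the same formula with $\eta=0$. Moreover,
\begin{equation}\label{order}
|\langle\tau,\varphi\rangle|\le C\eps^{-m}\bigl(\|\varphi\|_1+\eps^{2l}\|\Delta^l\varphi\|_1\bigr),\qquad \varphi\in C_c^{2l},\ 0<\eps\le1.
\end{equation}
Put $m_1=2$, and $m_j=j+2$ for $j\ge2$.

\begin{lemma}\label{liou}
Let $j\ge1$ and $0<m<m_j$. Let $v$ be real and harmonic in $\R^d\times(0,\infty)$, $|v|\le C(1+y^{-m})$, and let $\tau$ be its boundary distribution. If $\partial_x^\nu v=0$ on $\supp\tau\times(0,\infty)$ for all $|\nu|<j$, then $v=0$.
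\end{lemma}

\begin{proof}
Suppose that $v\ne0$. By \eqref{taylor} with $\eps=1$, we have $v_\eta=f_\eta+\Delta^l\tilde f_\eta$, where $f_\eta$ and $\tilde f_\eta$ converge boundedly as $\eta\to0$. Since $v_{y+\eta}=P_y*v_\eta$, it follows that $v_y=P_y*\tau$, and so $\tau\ne0$.

Fix an integer $N>\max(2l,j)$, and let $G$ be the convolution kernel of $(1-\Delta)^{-N}$. It is radial, and its derivatives of order less than $2N$ are integrable. Hence $g=G*\tau$ has bounded continuous derivatives up to order $N$, and these are the pointwise limits of the derivatives of $G*v_\eta$.

Let $s\in\supp\tau$ and $|\nu|<j$. Then $(P_y*\partial^\nu v_\eta)(s)=0$ for all $y>0$. By uniqueness for the generalized Stieltjes transform, all spherical means of the bounded function $\partial^\nu v_\eta$ centred at $s$ vanish. Thus $(G*\partial^\nu v_\eta)(s)=0$, and in the limit
\begin{equation}\label{flat}
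\partial^\nu g=0\quad\text{on }\supp\tau,\qquad|\nu|<j.
\end{equation}

We claim that $g\tau=0$. Otherwise, let $\Sigma=\supp(g\tau)$, and choose a point $(s,y_0)\in\Sigma\times(0,\infty)$ at which the order of vanishing $n$ of $v$ is least. Then $j\le n<\infty$, and all derivatives of $v$ of order $n-1$ vanish on $\Sigma\times(0,\infty)$. One of them has non-zero gradient at $(s,y_0)$. If $j\ge2$, then some derivative of order $n-2$ has non-zero Hessian at $(s,y_0)$. This Hessian has trace zero, so its rank is at least $2$, and two derivatives of order $n-1$ have independent gradients.

In either case, near $(s,y_0)$ the set $\Sigma\times(0,\infty)$ lies in a smooth manifold of codimension $m_j-j$. Therefore, for a small ball $U$ about $s$, the $\eps$-neighbourhood $\Sigma_\eps$ of $\Sigma$ satisfies $|\Sigma_\eps\cap U|=O(\eps^{m_j-j})$. Take cut-off functions $\chi_\eps$ equal to $1$ near $\Sigma$, supported in $\Sigma_\eps$, with $\nabla^i\chi_\eps=O(\eps^{-i})$. By \eqref{flat}, $\nabla^ig=O(\eps^{j-i})$ on $\Sigma_\eps$ for $i\le2l$. For $\varphi\in C_c^\infty(U)$, estimate \eqref{order} now gives
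$$
\langle g\tau,\varphi\rangle=\langle\tau,g\varphi\chi_\eps\rangle=O(\eps^{m_j-m})\to0.
$$
This contradicts $s\in\Sigma$ and proves the claim.

Finally, $\tau=(1-\Delta)^Ng$. Hence, with certain constants $c_\nu\ge1$,
$$
0=\langle\tau,\chi g\rangle=\sum_{|\nu|\le N}c_\nu\int\partial^\nu g\,\partial^\nu(\chi g),\qquad\chi\in C_c^\infty.
$$
By dominated convergence the sum also vanishes for $\chi(x)=\exp(-\sqrt{1+\eps^2|x|^2})$. For this function $|\partial^\nu\chi|\le C\eps\chi$ when $1\le|\nu|\le N$. Thus the finite quantity $J=\sum_{|\nu|\le N}\int\chi|\partial^\nu g|^2$ satisfies $J\le C\eps J$. For small $\eps$ we obtain $g=0$, and so $\tau=0$, a contradiction.
\end{proof}

The next statement involves only vertical lines. It will be used again in Section 4.

\begin{proposition}\label{vert}
Let either $k=0$, or $k\ge2$ and $1<\gamma<2+2/k$. Let $u$ be real and harmonic in $Q$, with $M_y(u)=O(y^{-m})$ for some $0<m<m_{k+1}$. Suppose that for each $x\in B$
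\begin{equation}\label{der}
\limsup_{y\to0}|u(x,y)|\le K,\qquad
\partial_x^\nu u(x,y)=O(y^{-\gamma|\nu|}),\quad|\nu|\le k,
\end{equation}
with no uniformity in $x$. Then \eqref{con} holds.
\end{proposition}

\begin{proof}
Subtracting a bounded harmonic function preserves the $O$-estimates in \eqref{der}, so we are in the setting of the reduced problem. By Baire's theorem, these estimates hold uniformly for $x\in S$ near some $s_0\in S$.

Say that $u$ has order $\mu$ if $u=O(y^{-\mu})$ in some half ball centred at $s_0$. Put $\mu_j=(\gamma-1)(j-1)$. We prove, for $1\le j\le k+1$, that
\begin{equation}\label{descent}
\text{if $u$ has order $m'<m_j$, then $u$ has order $\mu_j$.}
\end{equation}
The condition on $\gamma$ gives $\mu_j<m_{j-1}$ for $2\le j\le k+1$. Hence \eqref{descent} can be applied successively with $j=k+1,k,\dots,1$, and it shows that $u$ is bounded near $s_0$, as required.

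Suppose that \eqref{descent} fails. Then $\mu:=\mu_j<m'$. Fix $a\in(m',m_j)$ and a half ball $\{|X-s_0|<R,\ y>0\}$, $R<1$, in which all our estimates hold. Let $\rho(X)=R-|X-s_0|$. The function
$$
F_n(X)=\frac{\rho(X)^a\,|u(X)|}{y^{-\mu}+n^{-1}y^{-a}}
$$
tends to zero at the boundary of the half ball, and attains its maximum at a point $X_n=(x_n,y_n)$. Since $u$ does not have order $\mu$, we have $F_n(X_n)\to\infty$. Put $L_n=|u(X_n)|$. From $F_n\le y^\mu|u|$ and $F_n\le C(\rho/y)^a$ we get
$$
y_n^\mu L_n\to\infty,\qquad\rho(X_n)/y_n\to\infty.
$$

Consider $v^n(x,y)=u(x_n+y_nx,y_ny)/L_n$. By the choice of $X_n$, on each bounded subset of the half space we have $|v^n|\le2(1+y^{-a})$ for large $n$. Let $\Sigma_n=(S-x_n)/y_n$. Passing to a subsequence, we may assume that $v^n$ converges locally uniformly to a harmonic function $v$ with $|v(0,1)|=1$, and that $\min(1,\dist(\cdot,\Sigma_n))$ converges locally uniformly to a function with zero set $\Sigma$, possibly empty.

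By \eqref{taylor} and dominated convergence, the boundary distributions of $v^n$ converge to that of $v$. The latter is therefore supported in $\Sigma$. If $s\in\Sigma$, take $s_n\in\Sigma_n$ tending to $s$. For $|\nu|<j$ and $y>0$,
$$
|\partial_x^\nu v^n(s_n,y)|\le\frac{Cy^{-\gamma|\nu|}}{y_n^{(\gamma-1)|\nu|}L_n}\le\frac{Cy^{-\gamma|\nu|}}{y_n^{\mu}L_n}\to0.
$$
Lemma~\ref{liou} gives $v=0$, a contradiction.
\end{proof}

We can now prove (a). We may assume that $m>0$. If $m<2$, apply Proposition~\ref{vert} with $k=0$. Otherwise, narrowing the approach domains if necessary, we may assume that $2\le\gamma<3$. By the definition of $m(\gamma)$, there is $k\ge2$ with $\gamma<2+2/k$ and $m<k+3$. Fix $x\in B$. Near $x$ we have $\nabla^Nu=O(y^{-m-N})$. Apply \eqref{interp} to $u(\cdot,y)$ with $r=y^\gamma$ and $N>\max(k,m)$. By \eqref{hyp} the right hand side is bounded, and we obtain \eqref{der}.

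\subsection*{The cases (b) and (c)}
Here we follow chains of points at which $u$ is larger and larger, as in Domar's proof of the $\log$-$\log$ theorem \cite{Do}. One step of a chain is given by the next lemma. Its proof complexifies the normal variable, which is a variant of Logunov's reduction by axial symmetrization \cite{Lo}.

\begin{lemma}\label{slab}
For $0<\kappa<\pi/2$ there are $L,\lambda>0$ depending only on $\kappa$, with $\kappa L<\lambda$, and a number $\ell_0=\ell_0(\kappa,d)$ with the following property. Let $u$ be harmonic near
$$
Z=\{|x-x_0|\le Lb,\ |y|\le2b\},
$$
let $\ell\ge\ell_0$, and let $|u|\le\exp e^{\ell-1}$ on $Z\cap\{|y|\ge b\}$. If $|u(x_0,y)|>\exp e^\ell$ for some $|y|\le b$, then $\max_Z|u|>\exp e^{\ell+\lambda}$.
\end{lemma}

\begin{proof}
We may take $x_0=0$ and $b=1$. Choose $\kappa<\kappa_1<\kappa_2$ and $0<\eta<1/2$ with $\kappa_2(1+\eta)<\pi/2$. Let $\lambda=\kappa_1L$, with $L>1$ to be fixed.

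Given $|y_1|\le1+\eta$, take a cut-off function $\chi$ supported in $Z_1=\{|x|<L,\ |y-y_1|<\eta\}$ and equal to $1$ near $\{|x|\le L-1/2,\ |y-y_1|\le\eta/2\}$. Green's formula writes $u(0,\zeta)$, for real $\zeta$ with $|\zeta-y_1|\le\eta/2$, as an integral of $u$ over $\supp\nabla\chi$. The kernel is built from the fundamental solution and its gradient, and is analytic in $\zeta$ as long as
$$
|x|^2+(y-\zeta)^2\notin(-\infty,0].
$$
This condition fails only if $y=\Re\zeta$ and $|x|\le|\Im\zeta|$. Hence $g(\zeta)=u(0,\zeta)$ extends analytically to the rectangle $|\Re\zeta|\le1+\eta$, $|\Im\zeta|\le L-1$, and $|g(\zeta)|\le e^C\sup_{Z_1}|u|$ for $\Re\zeta=y_1$. Here $C=C(L,\eta,d)$.

Suppose that $\max_Z|u|\le\exp e^{\ell+\lambda}$. Then
$$
\log|g(\zeta)|\le C+e^{\ell-1}+e^{\ell+\lambda}\,
\frac{\cos(\kappa_2\Re\zeta)\cosh(\kappa_2\Im\zeta)}{\cos(\kappa_2(1+\eta))\cosh(\kappa_2(L-1))}
$$
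on the boundary of the rectangle, and hence inside. Since $\kappa_1<\kappa_2$, we can fix $L$ so that the last term is at most $e^{\ell-1}$ for real $\zeta$. As $C+2e^{\ell-1}\le e^\ell$ for large $\ell$, this contradicts the hypothesis.
\end{proof}

We return to the reduced problem and write $r(X)=\dist(X,S)$. By Baire's theorem, after dividing $u$ by a constant, we find $s_0\in S$ and $R>0$ such that $B(s_0,3R)\subset B$ and
\begin{equation}\label{saw}
|u(x,y)|\le1\quad\text{if }|x-s_0|<R,\ \ 0<|y|\le1/2,\ \ r(x)\le h(|y|).
\end{equation}
Say that $x$ has level $\ell$ if $|u(x,y)|>\exp e^\ell$ for some $0<|y|\le1/2$. It suffices to show that for large $\ell$ no point of $B(s_0,R/4)$ has level $\ell$.

For large $\ell$ define $b(\ell)=C_0e^{-\ell/p}$ in the case (b), and define $b(\ell)$ by $\kappa I_h(b(\ell))=\ell-C_0$ in the case (c). With $C_0$ large enough, the growth condition gives $|u|\le\exp e^{\ell-1}$ for $|x-s_0|<R$ and $b(\ell)\le|y|\le1/2$. The function $b$ is decreasing and integrable at infinity; in the case (c),
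\begin{equation}\label{intb}
\int_\ell^\infty b(t)\,dt=\kappa\,h(b(\ell)).
\end{equation}
Take $L,\lambda$ from Lemma~\ref{slab}, with $\kappa=1$ in the case (b), and set
$$
H(\ell)=L\sum_{j\ge0}b(\ell+j\lambda).
$$
Then $H(\ell)\to0$ as $\ell\to\infty$. We claim that for large $\ell$
\begin{equation}\label{near}
r(x)\le H(\ell)\quad\text{whenever $x\in B(s_0,R/2)$ has level }\ell.
\end{equation}
Otherwise $u$ is harmonic, and hence bounded, on the compact set $\overline{B(x,H(\ell))}\times[-1/2,1/2]$. But Lemma~\ref{slab} produces points $x_0=x,x_1,\dots$ such that $x_j$ has level $\ell+j\lambda$ and $|x_{j+1}-x_j|\le Lb(\ell+j\lambda)$. This is impossible.

\medskip
{\it End of the proof of\/} (c). Let $\vartheta=\kappa L/\lambda<1$. Choose $\eps\in(0,1)$ with $q:=(1+\eps)^2\vartheta<1$, and put $c_0=L/(\eps\vartheta)$. Write $b=b(\ell)$ and $H=H(\ell)$. By \eqref{intb},
$$
\vartheta h(b)\le H\le\vartheta h(b)+Lb.
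$$
For large $\ell$ we have $h(b)\ge c_0b$, and therefore
$$
a:=Lb/H\le\eps,\qquad(1+\eps)H\le q\,h(b).
$$

Let $x\in B(s_0,R/2)$ have level $\ell$, and let $r=r(x)$. By \eqref{saw} and \eqref{near}, $0<r\le H$. Put $b'=qbr/H\le b$, so that $Lb'=qar<r$. By concavity,
$$
h(b')\ge\frac{qr}H\,h(b)\ge(1+\eps)r\ge r+Lb'.
$$
By \eqref{saw}, it follows that $|u(x',y)|\le1$ for $|x'-x|\le Lb'$ and $b'\le|y|\le1/2$. So Lemma~\ref{slab} applies with $b'$ in place of $b$. It gives a point $x'$ of level $\ell+\lambda$ with $|x'-x|\le qar\le Lb$. Then
$$
\frac{r(x')}{r(x)}\ge1-qa\ge(1-a)^q=\Bigl(\frac{H(\ell+\lambda)}{H(\ell)}\Bigr)^q.
$$
If we start in $B(s_0,R/4)$ with $\ell$ large, we can repeat this step indefinitely without leaving $B(s_0,R/2)$. Along the chain the positive quantity $r/H^q$ does not decrease. On the other hand, $r/H^q\le H^{1-q}\to0$ by \eqref{near}. This contradiction proves (c).

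\medskip
{\it End of the proof of\/} (b). Put $N(X)=\log|u(X)|$. By \eqref{near} and the growth condition,
\begin{equation}\label{near2}
r(X)\le C\,N(X)^{-1/p}
\end{equation}
whenever $|x-s_0|<R/2$, $0<y\le1/2$ and $N(X)$ is large. For such $X$ let $r=r(X)$, and let $s\in S$ be a nearest point. The broken line through $X$, $(x,r)$ and $(s,r)$ has length at most $2r$ and stays at distance at least $r$ from $S$. By \eqref{saw}, $|u|\le1$ on the ball of radius $cr/(2+2c)$ about $(s,r)$.

Apply \eqref{three} along the broken line. We find $\theta=\theta(c,d)>0$ such that $N(X)\le C+(1-\theta)\sup N(X')$, where the supremum is over the points with
$$
|X'-X|\le4r(X),\qquad r(X')\ge r(X)/2.
$$
As $N(X)$ is large, one of these points satisfies $N(X')\ge(1+\theta)N(X)$. By oddness we may take it in the upper half space.

Choose $p$ with $(1+\theta)^{1/p}>2$. Starting from a point $X_0$ above $B(s_0,R/4)$ with $N(X_0)$ large, we obtain a chain with
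$$
2^{-j}r(X_0)\le r(X_j)\le CN(X_0)^{-1/p}(1+\theta)^{-j/p}.
$$
The upper bound keeps the chain in the region where \eqref{near2} holds, and for large $j$ the two bounds are incompatible. This completes the proof of Theorem~\ref{main}.

\section{Examples}

A function of fewer variables can be regarded as a function on $Q$. So it suffices to work with $d=1$ or $d=2$.

\begin{proof}[Proof of Proposition~{\rm\ref{ex} (a)}]
For $\gamma\ge3$ take $u=x_1y/(x_1^2+y^2)^2$, which is $O(y^{-2})$ and is bounded by $y^{\gamma-3}$ for $|x_1|\le y^\gamma$. For $2<\gamma<3$ let $k=\lceil2/(\gamma-2)\rceil$ and
$$
u=\frac{y\,\Re(x_1+ix_2)^k}{(x_1^2+x_2^2+y^2)^{k+3/2}}.
$$
This is the Kelvin transform of a harmonic polynomial on $\R^3$. It is homogeneous of degree $-k-2=-m(\gamma)$ and vanishes on the boundary away from the origin. In $\Omega^h(0)$ we have $|u|\le y^{k(\gamma-2)-2}$. The exponent is non-negative, and it is positive unless $\gamma=2+2/k$.
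\end{proof}

The example in (b) is singular on a Cantor set. We write points of $\R^3$ as $X=(w,y)$, $w\in\mathbb C$, and identify $w$ with $(w,0)$. For small $\delta>0$ let
\begin{gather*}
U=\{X:|X|<10,\ |w|>3\delta,\ |w-1|>3\delta\},\\
E=\{X:|X-(5,0)|\le1\},\qquad E'=\delta E\cup(1+\delta E).
\end{gather*}
By \eqref{three}, smallness propagates from either half of $E'$ to $E$ with an exponent of order $\delta$. The key observation is that the two halves together give a better constant.

\begin{lemma}\label{two}
For every sufficiently small $\delta$ there is $C$ such that each function $V$ harmonic in $U$, with $|V|\le1$, satisfies
$$
\sup_E|V|\le C\sup_{E'}|V|^{2\delta}.
$$
\end{lemma}

\begin{proof}
We shall fix a small absolute constant $\sigma$. Put $\rho=\sigma^3$, and let $\delta$ be so small that $12\delta/\rho\le e^{-1/\rho}$. In this proof $c$ denotes positive absolute constants, while $C$ may depend on $\sigma$ and $\delta$. Write $\sup_{E'}|V|=e^{-N/\delta}$. We may assume that $1\le N<\infty$.

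{\it Step 1.} For $10\delta\le r\le1/10$ let $A_r=\{r/2\le|w|\le2r,\ |y|\le r\}$. Apply \eqref{three} in the ball of radius $1/4$ centred at $(3\delta+1/4,0)$, with $X=(5\delta,0)$ and $\eta=1/2$. For $X'\in B((r,0),r/4)$ the exponent is at least $c\delta/r$. A chain of boundedly many balls of size comparable to $r$ carries the resulting estimate around $A_r$. The same argument works near $w=1$. Thus
\begin{equation}\label{ring}
|V|\le Ce^{-cN/r}\quad\text{on }A_r\cup(1+A_r).
\end{equation}

{\it Step 2.} Let $J=\lceil N\rceil$, and let $\Pi$ be the operator which removes the harmonics $e^{ij\arg w}$, $|j|\le J$, from the Fourier series in $\arg w$. Its norm on bounded functions is at most $2J+2\le6N$, and it preserves harmonicity. We show that $\Pi V$ is small.

Let $Z=\{|w|<1-3\delta,\ |y|<5\}$, and let $\chi(|w|)$ be smooth, equal to $0$ for $|w|\le4\delta$ and to $1$ for $|w|\ge5\delta$. In $Z$ write $\chi V=V_1+W$, where $V_1$ is the Newtonian potential of a density bounded by $C$ and supported in $Z\cap\{|w|\le5\delta\}$, and $W$ is harmonic with $|W|\le C$.

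For $|w|\ge12\delta$ the function $V_1$ extends analytically in $\arg w$ to the strip of half width $t=\log(|w|/(6\delta))$, and is bounded there by $C$. Indeed, for $|w'|\le5\delta$ the continuation of $|X-X'|^2$ has real part at least
$$
(|w|-|w'|e^t)(|w|-|w'|e^{-t})\ge|w|^2/12.
$$
So the $j$-th Fourier coefficient of $V_1$ is at most $C(6\delta/|w|)^{|j|}$, and
$$
|\Pi V_1|\le Ce^{-N/\rho},\qquad|w|\ge\rho/2.
$$
Together with \eqref{ring}, this gives $|\Pi W|\le CNe^{-cN/\rho}$ on $A_\rho$.

The function $\Pi W$ is harmonic across the axis and bounded by $CN$. Apply \eqref{three} to it in $B(0,1-3\delta)$, with $X=(\rho,0)$ and $\eta=\rho/2$. For $|X'|\le1-\sigma/2$ the exponent is at least $c\sigma/\log(1/\rho)$. Since $\rho=\sigma^3$, for small $\sigma$ we conclude that
\begin{equation}\label{high}
|\Pi V|\le CNe^{-N/\sigma},\qquad|X|\le1-\sigma/2,\quad|w|\ge1/2.
\end{equation}

{\it Step 3.} Rotate the ball $B((1-\sigma,0),\sigma/4)$ about the axis $w=0$ to obtain a solid torus. Each circle of rotation in this torus has the arc $|\arg w|\le\sigma/4$ inside $1+A_\sigma$. By \eqref{ring} and \eqref{high}, the trigonometric polynomial $V-\Pi V$, of degree at most $J$, is bounded by $CNe^{-cN/\sigma}$ on this arc. By Lagrange interpolation at equally spaced points, its maximum on the circle is at most $(c\sigma)^{-2J}$ times its maximum on the arc. For small $\sigma$ this factor is absorbed by the exponential. Using \eqref{high} again, we get $|V|\le Ce^{-cN/\sigma}$ on the whole torus.

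In particular, this holds on $B((-1+\sigma,0),\sigma/4)$, which is far from $\partial U$. Apply \eqref{three} in the concentric ball of radius $1/2$, and then along a fixed chain of balls leading to $E$. We obtain
$$
\sup_E|V|\le C\exp\Bigl(-\frac{cN}{\sigma\log(1/\sigma)}\Bigr).
$$
For small $\sigma$ the right hand side is at most $Ce^{-2N}$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{ex} (b)}]
We push poles towards a Cantor set, using the standard duality between propagation of smallness and Runge approximation (see, for example, \cite{RS}). Fix $\delta$ as in Lemma~\ref{two}, and put $\theta=2\delta$ and $c=\delta/10$. Define
$$
S_k=\Bigl\{\sum_{0\le i<k}e_i\delta^i:e_i\in\{0,1\}\Bigr\},\qquad
S=\overline{\bigcup S_k},\qquad E_k=S_k+\delta^kE,
$$
$$
\Gamma=\{(w,y):\dist(w,S)\le c|y|\},\qquad
\Gamma_k=\Gamma\cup\{X:\dist(X,S)\ge20\delta^k\}.
$$
If $s\in S_k$ and $(w,y)\in s+\delta^kU$, then $\dist(w,S)\ge\frac32\delta^{k+1}$ and $c|y|<\delta^{k+1}$. Hence $s+\delta^kU$ lies at distance at least $\delta^{k+1}/4$ from $\Gamma_k$.

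Let $\mu$ be a finite signed measure on $\Gamma_k$, and let $V^\mu=|X|^{-1}*\mu$. Applying Lemma~\ref{two} in each of the sets $s+\delta^kU$, we get
\begin{equation}\label{dual}
\sup_{E_k}|V^\mu|\le C\delta^{-k}\|\mu\|^{1-\theta}\sup_{E_{k+1}}|V^\mu|^\theta.
\end{equation}

We construct measures $\nu_k$ on $E_k$, odd in $y$, and put $u_k=V^{\nu_k}$. Choose $\nu_0$ so that $u_0=3$ at some point of $\Gamma_0$. Given $\nu_k$, inequality \eqref{dual} yields
$$
\Bigl|\int u_k\,d\mu\Bigr|=\Bigl|\int V^\mu\,d\nu_k\Bigr|
\le2^{-k}\|\mu\|+\Lambda_k\sup_{E_{k+1}}|V^\mu|,
$$
where $\Lambda_k=(C2^k\delta^{-k}\|\nu_k\|)^{1/\theta}$. Apply the Hahn--Banach theorem to the subspace of pairs $(\mu,V^\mu|_{E_{k+1}})$ in $M(\Gamma_k)\oplus C(E_{k+1})$. It gives a measure $\nu_{k+1}$ on $E_{k+1}$ such that
$$
\|\nu_{k+1}\|\le\Lambda_k,\qquad|u_{k+1}-u_k|\le2^{-k}\quad\text{on }\Gamma_k.
$$
Both properties persist when $\nu_{k+1}$ is replaced by its odd part. The first one implies that $\log^+\|\nu_k\|=O(\theta^{-k})$.

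The functions $u_k$ converge uniformly on every $\Gamma_j$ to an odd function $u\ne0$, harmonic in $\R^3\setminus S$ and bounded on $\Gamma_0$. Each $u_k$ is continuous on $\Gamma$ and vanishes on $S$, so the same is true of $u$. Thus $u$ tends to zero in the cone $\Omega^h(x)$, $h(t)=ct$, at every boundary point $x$. If $u$ were bounded near $S$, it would extend by reflection to a bounded odd harmonic function on $\R^3$, and would vanish. So $u$ is unbounded near a point of $S$.

For $y\ge20\delta^k$ we have $|u|\le2+C\delta^{-k}\|\nu_k\|$. Therefore
$$
\log^+|u|=O(y^{-p}),\qquad p=\frac{\log(2\delta)}{\log\delta}<1.
$$
A dilation brings $S$ inside $B$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{ex} (c)}]
We keep track of the constant in the planar construction of \cite[Appendix]{BCT} and \cite[Section 3]{BT}. Let $\beta=h^{-1}$ on a short interval $[0,x_0]$. Let $\Phi$ map the horn $\{z=x+iy:0<x<x_0,\ |y|<\beta(x)\}$ conformally onto the strip $|\Im\Phi|<\pi/2$, with $\Phi$ real on the real axis and $\Phi(0)=+\infty$.

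Since $\beta'(0+)=0$, the horn, centred at $x$ and rescaled by $1/\beta(x)$, converges to the strip $|y|<1$ as $x\to0$. The Carath\'eodory kernel theorem gives $\beta(x)\Phi'(x)\to-\pi/2$, and hence the classical formula (cf.\ \cite{Wa})
$$
\Re\Phi(z)\sim\frac\pi2\int_x^{x_0}\frac{ds}{\beta(s)},\qquad x\to0,
$$
uniformly when $\Phi(z)$ stays in a narrower strip. In such a strip $|\Phi'|\le Ce^{C|\Re\Phi|}$ by Koebe's distortion theorem.

Fix $1<a<2$ with $a\pi/2<\kappa$. Take an even function $\chi\in C_c^\infty(-\pi/2,\pi/2)$ equal to $1$ near $[-\pi/(2a),\pi/(2a)]$, and a smooth function $\psi(x)$ equal to $1$ near $0$ and to $0$ for $x\ge x_0/2$. Put
$$
g=\psi(x)\,\chi(\Im\Phi)\exp\exp(a\Phi)
$$
in the horn, and $g=0$ outside. Where $\chi'(\Im\Phi)\ne0$, the last factor has modulus at most $\exp(-c_1e^{a\Re\Phi})$ with $c_1>0$. So $\bar\partial g$, computed in $\mathbb C\setminus\{0\}$, is bounded and compactly supported. The function $g_1=(\pi z)^{-1}*\bar\partial g$ is continuous, and by symmetry it is real on $\R$.

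The function $u=\Im(g-g_1)$ is harmonic in $\mathbb C\setminus\{0\}$, vanishes on $\R\setminus\{0\}$, and is unbounded near $0$. It tends to zero in $\Omega^h(0)$, where $g=0$. Finally, in the horn $x>h(|y|)$, so that $\int_x^{x_0}ds/\beta(s)\le I_h(|y|)$. This gives the growth estimate.
\end{proof}

\section{A version of Theorem~\ref{main} for distributions}

The Poisson integral of a non-zero distribution can tend to zero on every vertical line, as the derivative of the Dirac mass shows. This cannot happen for all its polynomial multiples at once.

\begin{theorem}\label{distr}
Let $\tau$ be a compactly supported distribution on $\R^d$. If
$$
\lim_{y\to0+}\bigl(P_y*(q\tau)\bigr)(x)=0
$$
for every $x\in\R^d$ and every polynomial $q$, then $\tau=0$.
\end{theorem}

\begin{proof}
Let $u=P_y*\tau$, and let $m$ be $d$ plus the order of $\tau$, so that $u=O(y^{-m})$. Since $P_y(x)/y$ is a function of $|x|^2+y^2$, there are polynomials $q_{\nu,i}$ such that
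$$
\partial_x^\nu P_y(x)=\sum_{i\le|\nu|}q_{\nu,i}(x)\,y\Bigl(\frac1{2y}\,\partial_y\Bigr)^i\frac{P_y(x)}y.
$$
Fix $x$. It follows that $\partial_x^\nu u(x,y)$ is a finite sum of terms
$$
y^{l-2i}\phi^{(l)}(y),\qquad l\le i\le|\nu|,\quad\phi(y)=\bigl(P_y*(q\tau)\bigr)(x),
$$
with various polynomials $q$. Each $\phi$ is bounded, and $\phi^{(N)}(y)=O(y^{-m-N})$ for every $N$. Given $\eta>0$, apply \eqref{interp} with $r=y^{1+\eta}$ and $N$ large. It gives $\phi^{(l)}(y)=O(y^{-(1+\eta)l})$. Hence
$$
\partial_x^\nu u(x,y)=O(y^{-(2+\eta)|\nu|}).
$$
Choose an integer $k\ge\max(2,m)$ and $\eta<2/k$, and apply Proposition~\ref{vert}, with $K=0$, to the translates of $\Re u$ and $\Im u$. We find that $u(\cdot,y)\to0$ locally uniformly. Thus $\tau=0$.
\end{proof}

\section{An application to operator groups}

In \cite{BT} the scalar functions $\langle D(\alpha,\beta)\xi,\xi^*\rangle$ are treated one at a time. We use the additional fact that the convergence $D(\alpha,\beta)\xi\to0$ survives the application of any bounded operator from the functional calculus.

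\begin{proof}[Proof of Theorem~{\rm\ref{groups} (a)}]
The operator $E(f)$ is defined whenever all derivatives of $f$ are integrable. We have $E(fg)=E(f)E(g)$ and $\|E(f)\|\le C\|f\|_{W^{N,1}}$ for some $N$. Moreover,
$$
D(\alpha,\beta)=(2\pi)^dE\bigl(P_\alpha(\cdot-\beta)\bigr).
$$

Let $\xi\in\X(F)$ and $\beta\notin F$. Take $\varphi\in C_c^\infty(\R^d\setminus F)$ equal to $1$ near $\beta$. Then $E(\varphi P_\alpha(\cdot-\beta))\xi=0$, while $(1-\varphi)P_\alpha(\cdot-\beta)\to0$ in $W^{N,1}$. Hence $\|D(\alpha,\beta)\xi\|\to0$.

Conversely, suppose that $D(\alpha,\beta)\xi\to0$ weakly for all $\beta\notin F$. Fix $\varphi\in C_c^\infty(\R^d\setminus F)$ and $\xi^*\in\X^*$, and define a compactly supported distribution by $\langle\tau,f\rangle=\langle E(\varphi f)\xi,\xi^*\rangle$. For a polynomial $q$,
$$
\bigl(P_\alpha*(q\tau)\bigr)(\beta)=(2\pi)^{-d}\bigl\langle D(\alpha,\beta)\xi,E(q\varphi)^*\xi^*\bigr\rangle.
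$$
This tends to zero for $\beta\notin F$ by assumption, and for $\beta\in F$ because then $\beta\notin\supp\tau$. By Theorem~\ref{distr}, $\tau=0$. Taking $f=1$, we get $E(\varphi)\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{groups} (b)}]
If $\xi\in\X(F)$ and $\beta\notin F$, then $\|D(\alpha,\beta)\xi\|\to0$ by analyticity. Conversely, suppose that $D(\alpha,\beta)\xi\to0$ weakly for all $\beta\notin F$. Fix $\xi^*\in\X^*$ and put
$$
\xi_1=R(1,A)\xi,\qquad f(z)=\langle R(iz,A)\xi_1,\xi^*\rangle,\quad z\notin\R.
$$
The Laplace transform formula for the resolvent gives, uniformly in $\beta$,
\begin{equation}\label{res}
\log^+|f(\beta+iy)|=o(1/|y|),\qquad y\to0.
\end{equation}
From the hypothesis and the identity
$$
2\alpha R(\pm\alpha+i\beta,A)\xi_1=(A-i\beta\pm\alpha)R(1,A)D(\alpha,\beta)\xi
$$
we obtain, for each $\beta\notin F$,
\begin{equation}\label{pt}
f(\beta+iy)=O(1/|y|),\qquad f(\beta+iy)-f(\beta-iy)\to0,\qquad y\to0.
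\end{equation}

Let $S$ be the set of points of $\R\setminus F$ across which $f$ does not extend analytically, and suppose that $S\ne\emptyset$. By \eqref{pt} and Baire's theorem, there are a compact interval $I\subset\R\setminus F$, of length at most $1$, whose interior meets $S$, and a constant $C$ such that
$$
|f(\beta+iy)|\le C/|y|,\qquad\beta\in(S\cap I)\cup\partial I,\quad0<|y|\le1.
$$
We may also assume that $|f|\le C$ on $I\pm i$. We extend this estimate to all $\beta\in I$.

Let $(a,b)$ be a component of $I\setminus(S\cup\partial I)$. The function
$$
g(z)=f(z)\,\frac{(z-a)(z-b)}{z+b-2a}
$$
is analytic in $\mathcal R=(a,b)\times(-1,1)$, and $|g|\le2C$ on $\partial\mathcal R\setminus\{a,b\}$. By \eqref{res}, for every $\eps>0$ the subharmonic function $w=\log^+|g/(2C)|$ satisfies $w\le\eps/|y|+C_\eps$. On the square with diagonal $[a',b']\subset(a,b)$ the function $w$ is bounded, and the maximum principle gives
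$$
w(z)\le2\eps\,\Re\Bigl(\frac1{z-a'}+\frac1{b'-z}\Bigr)+C_\eps.
$$
Let $a'\to a$ and $b'\to b$. Outside the limiting square we have $\sqrt2\,|y|\ge\min(|z-a|,|z-b|)$. Hence, throughout $\mathcal R$,
$$
w(z)\le\frac{2\eps}{|z-a|}+\frac{2\eps}{|z-b|}+C_\eps.
$$
Since $\eps$ is arbitrary and $\mathcal R$ has angle $\pi$ at $a$ and $b$, the Phragm\'en--Lindel\"of theorem gives $w=0$. As $|z+b-2a|\le2|z-a|+|z-b|$, we obtain $|f|\le6C/|y|$ in $\mathcal R$, and so for all $\beta\in I$, $0<|y|\le1$.

Now apply Theorem~\ref{main} (a), with $h=0$, to the real and imaginary parts of $f(z)-f(\bar z)$. By \eqref{pt}, this function tends to zero locally uniformly on the interior of $I$. So the distributional boundary values of $f$ from the two sides coincide there, and $f$ extends analytically across the interior of $I$. This contradiction shows that $S=\emptyset$.

By the closed graph theorem, the extensions corresponding to all $\xi^*$ define an analytic $\X^{**}$-valued function on $\mathbb C\setminus F$. By continuity its values lie in $\X$. Since
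$$
R(\lambda,A)\xi=\xi_1+(1-\lambda)R(\lambda,A)\xi_1,
$$
we conclude that $\xi\in\X(F)$.

For the last assertion we argue as in \cite[Lemma 5.1]{BT}. If $D(\alpha,\beta)\xi$ is bounded, then
$$
(A-i\beta)^2D(\alpha,\beta)\xi=\alpha^2D(\alpha,\beta)\xi-2\alpha\xi\to0.
$$
So every weak limit point of $D(\alpha,\beta)\xi$ lies in $\ker(A-i\beta)^2=\{0\}$. By reflexivity, $D(\alpha,\beta)\xi\to0$ weakly.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{groups} (c)}]
Let $(Vf)(s)=\int_0^sf$ be the Volterra operator on $L^2(0,1)$, and let $A=i\eta V$ with $\eta=\eps^2/4$. Since $\|V^n\|\le1/n!$,
$$
\|e^{tA}\|\le\sum_{n\ge0}\frac{(\eta|t|)^n}{(n!)^2}\le\exp(\eps\sqrt{|t|}).
$$
Take $\xi(s)=\eta^2s^2/2$. As $\sigma(A)=\{0\}$, we have $D(\alpha,\beta)\xi\to0$ for $\beta\ne0$. For $\beta=0$,
$$
D(\alpha,0)\xi=2\alpha(\alpha^2+\eta^2V^2)^{-1}\xi=2\alpha\bigl(1-\cos(\eta s/\alpha)\bigr)\to0.
$$
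Thus $\xi$ belongs to the right hand side of \eqref{spec} with $F=\emptyset$. However, $\X(\emptyset)=\{0\}$ by Liouville's theorem.
\end{proof}

\end{document}
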